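\documentclass[10pt]{article}
\usepackage{fullpage,bm,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\trace}{trace}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ii}{\mathrm i}
\newcommand{\T}{\mathsf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
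\newcommand{\cY}{\mathcal Y}
\newcommand{\mB}{\bm B}\newcommand{\mE}{\bm E}\newcommand{\mF}{\bm F}\newcommand{\mH}{\bm H}
\newcommand{\mI}{\bm I}\newcommand{\mJ}{\bm J}\newcommand{\mM}{\bm M}\newcommand{\mN}{\bm N}
\newcommand{\mP}{\bm P}\newcommand{\mQ}{\bm Q}\newcommand{\mS}{\bm S}\newcommand{\mT}{\bm T}
\newcommand{\mU}{\bm U}\newcommand{\mV}{\bm V}\newcommand{\mX}{\bm X}\newcommand{\mY}{\bm Y}
\newcommand{\mZ}{\bm Z}\newcommand{\mSig}{\bm\Sigma}\newcommand{\mGam}{\bm\Gamma}
\newcommand{\va}{\bm a}\newcommand{\vb}{\bm b}\newcommand{\vd}{\bm d}\newcommand{\ve}{\bm e}
\newcommand{\vg}{\bm g}\newcommand{\vh}{\bm h}\newcommand{\vu}{\bm u}\newcommand{\vv}{\bm v}
\newcommand{\vw}{\bm w}\newcommand{\vx}{\bm x}\newcommand{\vy}{\bm y}\newcommand{\vz}{\bm z}
\newcommand{\vxi}{\bm\xi}
\newcommand{\Xn}{\bm X^\natural}

\begin{document}
\title{The Sample Complexity of Vectorized Hankel Lift,\\ With and Without Separation}
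\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Vectorized Hankel Lift, a convex program for resolving $r$ point sources from $n$ low frequency samples when the unknown point spread functions lie in a known $s$-dimensional subspace. Chen, Gao, Mao and Wei proved exact recovery from $n\gtrsim sr\log^4(sn)$ samples, for well conditioned locations and a bounded isotropic random subspace. We prove that $n\gtrsim\mu\nu r\log(\mu\nu r/\delta)$ samples suffice with probability $1-\delta$. Here $\mu\lesssim r$ is the coherence of the locations, and $\nu$ depends only on the directions of the rows of the subspace matrix, with $\nu=s$ for Fourier, Rademacher and Gaussian rows. For separated sources the bound is $sr\log(sr/\delta)$, and no method can do better. For arbitrary locations it is $sr^2\log(sr/\delta)$, and we show that the program needs this many samples in the worst case when $\delta\le1/(sr)$. The result extends to every fixed dimension, and it gives Hankel matrix completion from $O(\mu r\log n)$ random entries. The proof builds an exact dual certificate by a random Gaussian elimination that reveals one measurement at a time.
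\end{abstract}

\section{Introduction}
\subsection{Problem formulation}
In blind super-resolution, $r$ point sources with distinct locations $\tau_k\in[0,1)$ and amplitudes $d_k\ne0$ are each blurred by an unknown point spread function. One observes
\[
\vy[j]=\sum_{k=1}^r d_k e^{-2\pi\ii\tau_k j}\vg_k[j],\qquad j=0,\dots,n-1,
\]
where $\vg_k$ lists the Fourier samples of the $k$th point spread function. As in \cite{CGMW,Chi,YTW}, we suppose that $\vg_k=\mB\vh_k$ with $\mB\in\C^{n\times s}$ known and $\vh_k\in\C^s$ an unknown unit vector. Write $\vb_j$ for the $j$th column of $\mB^*$, and put $\va_\tau=(e^{-2\pi\ii\tau j})_{j=0}^{n-1}$. The data are then linear in the matrix
\begin{equation}\label{eq:target}
\Xn=\sum_{k=1}^r d_k\vh_k\va_{\tau_k}^\T\in\C^{s\times n}.
\end{equation}
Namely $\vy=\cA(\Xn)$, where $\cA(\mX)[j]=\vb_j^*\vx_j$ and $\vx_j$ is the $j$th column of $\mX$. The locations can be computed from $\Xn$ by MUSIC \cite{CGMW}, so the task is to recover $\Xn$.

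\subsection{The low rank structure and the known guarantee}
Let $n_1+n_2=n+1$ and $|n_1-n_2|\le1$. The vectorized Hankel matrix $\cH(\mX)\in\C^{sn_1\times n_2}$ is the $n_1\times n_2$ array whose $(a,c)$ block is $\vx_{a+c}\in\C^s$. Let $\mE_L\in\C^{n_1\times r}$ and $\mE_R\in\C^{n_2\times r}$ be the Vandermonde matrices with entries $e^{-2\pi\ii\tau_k a}$. Then
\begin{equation}\label{eq:vander}
\cH(\Xn)=\sum_{k=1}^r d_k\,(\mE_L\ve_k\otimes\vh_k)(\mE_R\ve_k)^\T
\end{equation}
has rank at most $r$. Vectorized Hankel Lift, due to Chen, Gao, Mao and Wei \cite{CGMW}, is the program
\begin{equation}\label{eq:vhl}
\min_{\mX\in\C^{s\times n}}\|\cH(\mX)\|_*\quad\text{s.t.}\quad\cA(\mX)=\vy .
\end{equation}
Their main theorem assumes that the $\vb_j$ are i.i.d., that $\|\vb_j\|_2\ge1$, and that
\begin{gather}
\E[\vb_j\vb_j^*]=\mI_s,\qquad \max_l|\vb_j[l]|^2\le\mu_0,\label{eq:oldb}\\
\sigma_{\min}(\mE_L^*\mE_L)\ge n_1/\mu_1,\qquad\sigma_{\min}(\mE_R^*\mE_R)\ge n_2/\mu_1.\label{eq:oldtau}
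\end{gather}
It gives exact recovery from $n\gtrsim\mu_0\mu_1sr\log^4(sn)$ samples, with failure probability $O((sn)^{-c_1})+ns^{-c_2}$. The parameter $\mu_1$ tends to infinity when two sources collide, although the experiments in \cite{CGMW} show little sensitivity to separation.

This leaves two questions: how many samples does \eqref{eq:vhl} really need, and what happens without separation? We answer both, with upper and lower bounds that match up to constants when the failure probability is polynomially small.

\subsection{Other Related Work}
For the same model, atomic norm minimization succeeds with $n\gtrsim\mu_0sr\log^3(sn)$ samples if the sources are $4/n$-separated and the $\vh_k$ are random \cite{YTW}. Nonconvex algorithms for the vectorized Hankel formulation are analysed in \cite{MC,ZCG}.

Wang, Chen, Fan, Zhao and Yu \cite{WCFZY} treat a $K$-user version of \eqref{eq:vhl} and announce the sufficient condition $n\gtrsim Ksr\log(sn)$. For $K=1$ this has a single logarithm, so we do not claim the first statement of that rate. We have not verified their argument and do not use it. By Theorem~\ref{thm:lower}(b), a condition of that form cannot hold for all locations. Our theorem covers all locations, requires neither isotropy nor boundedness of the $\vb_j$, has the optimal dependence on the failure probability, and comes with lower bounds.

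When $s=1$ and $\vb_j\in\{0,1\}$, program \eqref{eq:vhl} is the Hankel matrix completion method of Chen and Chi \cite{CC}. Their guarantee needs order $\mu r\log^4n$ entries, and it is still the one quoted in \cite{WCXY}. Xu et al.\ \cite{Xu} prove a separation-free guarantee for that method, in which $r$ times the number of missing entries must be less than half the length of the shortest missing antidiagonal.

For unstructured matrix completion, the golfing scheme \cite{Gross} gives $\mu rn\log^2n$ entries \cite{Chen15}, and a leave-one-out argument gives $\mu rn\log n\log(2\mu r)$ \cite{DC}. The optimal order $\mu rn\log n$ was obtained very recently by Hariri \cite{Hariri} and by Yan et al.\ \cite{Yan}, using moment methods. These results concern entrywise sampling. Here each measurement acts on a whole antidiagonal, the antidiagonals have very different lengths, and each is measured exactly once. Our argument is a different one. The view of a randomized Gaussian elimination as a martingale is due to Kyng and Sachdeva \cite{KS}, who used it to solve Laplacian systems. Dyadic decompositions of Hankel matrices are classical \cite{Peller}.

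\subsection{Notation and Organization}
We write $[n]=\{0,\dots,n-1\}$, and $\mF_i$ or $(\mF)_i$ for column $i$ of a matrix $\mF\in\C^{s\times n}$. The spectral and nuclear norms are $\|\cdot\|$ and $\|\cdot\|_*$, and $\langle\mX,\mY\rangle=\trace(\mX^*\mY)$. For $\mZ\in\C^{sn_1\times n_2}$, the $(a,c)$ block is $\vz_{a,c}\in\C^s$, and antidiagonal $i$ is the set of positions with $a+c=i$. The symbols $C,c_0,c_1,\dots$ and $\lesssim$ involve only absolute constants.

Section~\ref{sec:results} states the results. Section~\ref{sec:arch} reduces the main theorem to three lemmas, which are proved in Sections~\ref{sec:mart} and~\ref{sec:geom}. The lower bounds are proved in Section~\ref{sec:lower}. Section~\ref{sec:aux} contains auxiliary results, and Section~\ref{sec:concl} lists what remains open.

\section{Recovery Guarantee and Its Optimality}\label{sec:results}
\subsection{Recovery guarantee for Vectorized Hankel Lift}
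The feasible set of \eqref{eq:vhl} depends only on the lines spanned by the $\vb_j$, and so does our first assumption.

\begin{assumption}\label{as:b}
The vectors $\vb_0,\dots,\vb_{n-1}$ are independent, and for every $j$,
\[
\mSig_j:=\E\big[\vb_j\vb_j^*/\|\vb_j\|_2^2\big]\succeq\nu^{-1}\mI_s,
\]
where the quotient is read as zero if $\vb_j=\bm0$.
\end{assumption}

Taking traces shows that $\nu\ge s$. Condition \eqref{eq:oldb} implies $\|\vb_j\|_2^2\le\mu_0s$, and hence allows $\nu=\mu_0s$. Standard Gaussian vectors, which \eqref{eq:oldb} excludes, have $\nu=s$.

Let $\mP$ and $\mQ$ be the orthogonal projections onto $\Range(\mE_L)$ and $\Range(\overline{\mE_R})$.

\begin{assumption}\label{as:tau}
The number $\mu\ge1$ satisfies $\mP_{aa}\le\mu r/n$ and $\mQ_{cc}\le\mu r/n$ for all $a\in[n_1]$ and $c\in[n_2]$.
\end{assumption}

Under \eqref{eq:oldtau} we have $\mP_{aa}\le r/\sigma_{\min}(\mE_L^*\mE_L)\le2\mu_1r/n$, and likewise for $\mQ$. So $\mu=2\mu_1$ is admissible. Unlike $\mu_1$, the coherence never blows up: by Lemma~\ref{lem:nik}, $\mu=Cr$ is admissible for every choice of locations.

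\begin{theorem}[Exact recovery]\label{thm:main}
Let $\Xn$ be fixed and let $0<\delta\le1/2$. Under Assumptions~\ref{as:b} and~\ref{as:tau}, if
\begin{equation}\label{eq:main}
n\ge C\mu\nu r\log(\mu\nu r/\delta),
\end{equation}
then $\Xn$ is the unique solution of \eqref{eq:vhl} with probability at least $1-\delta$.
\end{theorem}

Substituting the admissible values of $\mu$ and $\nu$ gives the following.

\begin{corollary}\label{cor:main}
The conclusion of Theorem~\ref{thm:main} holds in each of these cases.
\begin{enumerate}
\item[(a)] The $\vb_j$ are independent, \eqref{eq:oldb} and \eqref{eq:oldtau} hold, and $n\gtrsim\mu_0\mu_1sr\log(\mu_0\mu_1sr/\delta)$.
\item[(b)] Assumption~\ref{as:b} holds, the locations are arbitrary, and $n\gtrsim\nu r^2\log(\nu r/\delta)$.
\item[(c)] $s=1$, each sample is observed independently with probability $p$, Assumption~\ref{as:tau} holds, and $np\gtrsim\mu r\log(n/\delta)$.
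\end{enumerate}
\end{corollary}

\begin{remark}
Part (a) removes three logarithmic factors from the main theorem of \cite{CGMW}. It also removes the hypothesis $\|\vb_j\|_2\ge1$ and the term $ns^{-c_2}$, which makes that theorem vacuous when $s^{c_2}\le n$. Part (c) is the case $\nu=1/p$, and it removes three logarithmic factors from the noiseless guarantee of \cite{CC}.
\end{remark}

\begin{remark}
The proof uses only that $(\mP\otimes\mI_s)\cH(\Xn)\mQ=\cH(\Xn)$ for two orthogonal projections with diagonal entries at most $\mu r/n$. It therefore also applies to damped exponentials with this property.
\end{remark}

\subsection{Lower bounds}
Let $\vw_0,\dots,\vw_{s-1}$ be the columns of the $s\times s$ DFT matrix, and let $\nu\ge\max\{s,2\}$. In the \emph{Fourier ensemble} the $\vb_j$ are i.i.d., equal to each $\vw_l$ with probability $1/\nu$, and zero otherwise. Assumption~\ref{as:b} holds with this $\nu$. For $\nu=s$ this is the DFT ensemble of \cite{CGMW}, which satisfies all the hypotheses made there on $\mB$ with $\mu_0=1$.

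\begin{theorem}\label{thm:lower}
Let the $\vb_j$ be drawn from the Fourier ensemble.
\begin{enumerate}
\item[(a)] Let $0<\delta\le1/2$ and $2r\le n\le\frac13\nu r\log\frac{sr}{2\delta}$. The locations $\tau_k=(k-1)/r$ satisfy \eqref{eq:oldtau} with $\mu_1=2$. For every estimator based on $(\mB,\vy)$, some $\Xn$ with these locations is recovered with probability less than $1-\delta$.
\item[(b)] Let $\kappa$ divide $r$, and let $n\ge2\kappa r$. There is an $\Xn$ of the form \eqref{eq:target}, satisfying Assumption~\ref{as:tau} with $\mu=C\kappa$, which fails to solve \eqref{eq:vhl} with probability at least $\exp(-Cn/(\kappa\nu r))$.
\end{enumerate}
\end{theorem}

By (a), when $\mu=O(1)$ and $\nu=s$, the bound $sr\log(sr/\delta)$ is optimal among all methods. By (b), the program needs $n\gtrsim\mu\nu r\log(1/\delta)$ at coherence levels from $\mu\asymp1$ to $\mu\asymp r$. This matches \eqref{eq:main} whenever $\delta\le1/(\nu r)$. In particular, the case $\kappa=r$ shows that no guarantee of order $sr\,\mathrm{polylog}(n)$ holds for \eqref{eq:vhl} over all locations.

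\subsection{Extension to higher dimension}
In dimension $D$, the columns of $\Xn$ are $\sum_kd_k\vh_ke^{-2\pi\ii\langle\bm\tau_k,j\rangle}$ for $j\in[n]^D$. The matrix $\cH(\mX)$ has blocks $\vx_{a+c}$ with $a\in[n_1]^D$ and $c\in[n_2]^D$. Define $\mP$ and $\mQ$ from the corresponding Vandermonde matrices.

\begin{theorem}\label{thm:high}
Suppose that the $n^D$ vectors $\vb_j$ satisfy Assumption~\ref{as:b}, and that the diagonal entries of $\mP$ and $\mQ$ are at most $\mu r/n^D$, where $\mu\ge1$. Let $0<\delta\le1/2$. If $n^D\ge C_D\,\mu\nu r\log(\mu\nu r/\delta)$, with $C_D$ depending only on $D$, then $\Xn$ is the unique solution of \eqref{eq:vhl} with probability at least $1-\delta$.
\end{theorem}

For $D=2$ and $n_1=n_2$, the hypotheses of \cite{CGMW} allow $\mu=4\mu_1$ and $\nu=\mu_0s$. The bound stated there has the factor $\log^5(sn)$.

\section{Proof Architecture of Main Result}\label{sec:arch}
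\subsection{Preliminaries}
Put $\rho=\mu r/n$ and $x=1/(\nu\rho)$. Condition \eqref{eq:main} says that $x\ge C\log(\mu\nu r/\delta)\ge C\log2$. Hence $\nu\rho\log(n/\delta)\le(\log x)/x+1/C$. By taking $C$ large we may assume
\begin{equation}\label{eq:small}
\nu\rho\log(n/\delta)\le c_0,\qquad s\le\nu\le n,\qquad n\ge2,
\end{equation}
with $c_0$ as small as we wish. By Lemma~\ref{lem:atoms} we may also assume that each $\vb_j$ takes values in $\cB_j\cup\{\bm0\}$, where $\cB_j$ is a fixed set of at most $s^2+1$ unit vectors. Then $\mSig_j=\E[\vb_j\vb_j^*]$.

We first group the antidiagonals by length. Each group receives a rectangle inside the matrix, and different rectangles share few rows and columns. This prevents contributions from different lengths from adding up.

\begin{lemma}\label{lem:blocks}
Let $\lambda=8$. There are a partition $\{I_\alpha\}$ of $[n]$ into nonempty sets, and sets $R_\alpha\subset[n_1]$ and $C_\alpha\subset[n_2]$ with $\ell_\alpha:=|R_\alpha|\ge1$, such that:
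\begin{enumerate}
\item[(G1)] if $i\in I_\alpha$ and $a\in R_\alpha$, then $i-a\in C_\alpha$;
\item[(G2)] each row lies in at most $\lambda$ of the $R_\alpha$, and each column in at most $\lambda$ of the $C_\alpha$;
\item[(G3)] the sets $\bar R_\alpha$ and $\bar C_\alpha$ of all rows and all columns met by the antidiagonals $i\in I_\alpha$ each have at most $\lambda\ell_\alpha$ elements.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider first the indices $i<\lceil n/2\rceil=\min\{n_1,n_2\}$. Group them by the integer $m\ge0$ with $2^m\le i+1<2^{m+1}$. Take $R_\alpha=\{0\}$ for $m\le1$, and $R_\alpha=\{2^{m-2},\dots,2^{m-1}-1\}$ for $m\ge2$. Let $C_\alpha=\{i-a:i\in I_\alpha,\ a\in R_\alpha\}$. These are valid rows and columns because $0\le a\le i$.

We have $C_\alpha=\{0\}$ for $m=0$, and $C_\alpha\subset[2^{m-1},2^{m+1})$ for $m\ge1$. So each row and each column is used at most twice. The sets $\bar R_\alpha$ and $\bar C_\alpha$ lie in $[0,2^{m+1})$, and $2^{m+1}\le8\ell_\alpha$. The remaining indices are handled in the same way after the reflection $(a,c,i)\mapsto(n_1-1-a,\,n_2-1-c,\,n-1-i)$.
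\end{proof}

Let $\alpha(i)$ denote the group containing $i$. Define a partial lift $\cL:\C^{s\times n}\to\C^{sn_1\times n_2}$ and a normalized antidiagonal sum $\cS:\C^{sn_1\times n_2}\to\C^{s\times n}$ by
\[
\cL(\mY)_{a,c}=\one\{a\in R_{\alpha(a+c)}\}\,\mY_{a+c},\qquad
\cS(\mZ)_i=\frac1{\ell_{\alpha(i)}}\sum_{a+c=i}\vz_{a,c}.
\]
By (G1), $\cS\cL=\cI$. Let $\mU$ and $\mV$ be the factors of singular vectors in a compact SVD of $\cH(\Xn)$. By \eqref{eq:vander}, $(\mP\otimes\mI_s)\mU=\mU$ and $\mQ\mV=\mV$. Put
\[
\cP^\perp(\mZ)=((\mI-\mP)\otimes\mI_s)\,\mZ\,(\mI-\mQ),\qquad \cK=\cS(\cI-\cP^\perp)\cL,
\]
so that $\cI-\cK=\cS\cP^\perp\cL$. The matrices that we need to follow are
\[
\mF^\star=\cS(\mU\mV^*),\qquad \mF^{j,\vz}=-\cK(\vz\ve_j^\T)\quad(j\in[n],\ \vz\in\C^s).
\]
For each group $\alpha$ we use two seminorms on $\C^{s\times n}$:
\[
\|\mF\|_\alpha=\max\Big\{\frac1\rho\max_{i\in I_\alpha}\|\mF_i\|_2,\ \Big(\frac1\rho\sum_{i\in I_\alpha}\|\mF_i\|_2^2\Big)^{1/2}\Big\},
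\qquad
|\mY|_\alpha=\max_{k\in[n]}\Big\|\sum_{i\in I_\alpha}e^{2\pi\ii ki/n}\mY_i\Big\|_2 .
\]
The next two lemmas are deterministic. They are proved in Section~\ref{sec:geom}.

\begin{lemma}\label{lem:spec}
For every $\mY$, we have $\|\cL(\mY)\|\le\lambda\max_\alpha|\mY|_\alpha$.
\end{lemma}

\begin{lemma}\label{lem:kernel}
Let $A=4\lambda^2$. There is a matrix $\mN=(N_{\alpha\beta})$ with nonnegative entries and row sums at most $1$ such that, for all $\alpha,\beta$, all $j\in I_\beta$ and all $\vz\in\C^s$,
\[
\|\mF^\star\|_\alpha\le A,\qquad\|\mF^{j,\vz}\|_\alpha\le A\sqrt{N_{\alpha\beta}}\,\|\vz\|_2 .
\]
\end{lemma}

\subsection{Deterministic optimality condition}
Note that $\Range(\cA^*)$ consists of the matrices whose $j$th column lies in $\spn(\vb_j)$ for every $j$. The following is a form of the usual dual certificate criterion. Its first hypothesis supplies both the certificate and the injectivity needed for uniqueness.

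\begin{theorem}\label{thm:opt}
Suppose that a map $\cY:\C^{s\times n}\to\C^{s\times n}$ satisfies
\begin{align}
&\mF+(\cI-\cK)\cY(\mF)\in\Range(\cA^*)\quad\text{for every }\mF,\label{eq:range}\\
&\|\cL\cY(\mF^\star)\|<1.\label{eq:norm}
\end{align}
Then $\Xn$ is the unique solution of \eqref{eq:vhl}.
\end{theorem}
\begin{proof}
Let $\mX\ne\bm0$ satisfy $\cA(\mX)=\bm0$, and put $\mM=\cH(\mX)$. Let $\widehat\mX$ have columns $\ell_{\alpha(i)}\vx_i$. Then $\cA(\widehat\mX)=\bm0$, and $\langle\cS(\mZ),\widehat\mX\rangle=\langle\mZ,\mM\rangle$ for every $\mZ$. Pairing \eqref{eq:range} with $\widehat\mX$ gives
\[
\langle\mF,\widehat\mX\rangle=-\langle\cL\cY(\mF),\cP^\perp(\mM)\rangle\quad\text{for every }\mF.
\]
The choice $\mF=\widehat\mX$ shows that $\cP^\perp(\mM)\ne\bm0$. The choice $\mF=\mF^\star$ and \eqref{eq:norm} then give
\[
|\langle\mU\mV^*,\mM\rangle|<\|\cP^\perp(\mM)\|_*.
\]
Let $\mS$ be the partial isometry in the polar decomposition of $\cP^\perp(\mM)$. Then $\mS=\cP^\perp(\mS)$, so $\mU^*\mS=\bm0$, $\mS\mV=\bm0$ and $\|\mU\mV^*+\mS\|\le1$. Therefore
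\begin{align*}
\|\cH(\Xn)+\mM\|_*&\ge\operatorname{Re}\langle\mU\mV^*+\mS,\cH(\Xn)+\mM\rangle\\
&=\|\cH(\Xn)\|_*+\operatorname{Re}\langle\mU\mV^*,\mM\rangle+\|\cP^\perp(\mM)\|_*>\|\cH(\Xn)\|_*.\qedhere
\end{align*}
\end{proof}

\subsection{Constructing the dual certificate}
We build $\cY$ by correcting the columns in the order $t=0,\dots,n-1$. At step $t$, the current column $\vu$ is replaced by $\vb_t\vb_t^*\mSig_t^{-1}\vu$. This vector lies in $\spn(\vb_t)$ and has mean $\vu$. The correction is made in a direction that keeps the earlier columns in their spans.

Start from $\cY_0=0$. Given the linear map $\cY_t$, put
\[
\cC_t=\cI+(\cI-\cK)\cY_t,\qquad
\cG_t(\vz)=\vz\ve_t^\T+\cY_t(\mF^{t,\vz}),\qquad
\mH_t\vz=\big(\cC_t(\mF^{t,\vz})\big)_t .
\]
If the $s\times s$ \emph{pivot} $\mI_s+\mH_t$ is invertible, define
\begin{equation}\label{eq:step}
\vxi_t(\mF)=(\mI_s+\mH_t)^{-1}(\vb_t\vb_t^*\mSig_t^{-1}-\mI_s)\big(\cC_t(\mF)\big)_t,\qquad
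\cY_{t+1}(\mF)=\cY_t(\mF)+\cG_t(\vxi_t(\mF)).
\end{equation}
The maps $\cY_t,\cC_t,\cG_t,\mH_t$ are linear and depend only on $\vb_0,\dots,\vb_{t-1}$. Thus $\vxi_t(\mF)$ has conditional mean zero.

\begin{lemma}\label{lem:alg}
If $\cY_t$ is defined, then $(\cC_t(\mF))_i\in\spn(\vb_i)$ for all $i<t$ and all $\mF$.
\end{lemma}
\begin{proof}
The definitions give $(\cI-\cK)\cG_t(\vz)=\vz\ve_t^\T+\cC_t(\mF^{t,\vz})$. Hence, with $\vxi=\vxi_t(\mF)$,
\begin{equation}\label{eq:Cstep}
\cC_{t+1}(\mF)=\cC_t(\mF)+\vxi\ve_t^\T+\cC_t(\mF^{t,\vxi}).
\end{equation}
We use induction on $t$. For $i<t$, column $i$ of the right side lies in $\spn(\vb_i)$, by the claim for $\mF$ and for $\mF^{t,\vxi}$. Column $t$ equals $(\cC_t(\mF))_t+(\mI_s+\mH_t)\vxi=\vb_t\vb_t^*\mSig_t^{-1}(\cC_t(\mF))_t$.
\end{proof}

\subsection{Validating the dual certificate and completing the proof}
All the probability is in the following lemma, proved in Section~\ref{sec:mart}.

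\begin{lemma}\label{lem:mart}
Assume \eqref{eq:small}, with $c_0$ small enough in terms of $\lambda$. With probability at least $1-\delta$, all $n$ pivots are invertible and $\max_\alpha|\cY_n(\mF^\star)|_\alpha\le1/(2\lambda)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On this event, take $\cY=\cY_n$. Lemma~\ref{lem:alg} gives \eqref{eq:range}, and Lemma~\ref{lem:spec} gives $\|\cL\cY(\mF^\star)\|\le1/2$. Theorem~\ref{thm:opt} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Take $D$-fold Cartesian products of the sets in Lemma~\ref{lem:blocks}. They satisfy (G1)--(G3) with $\lambda=8^D$. Define $|\cdot|_\alpha$ with the characters of $\mathbb Z_n^D$, and run \eqref{eq:step} through $[n]^D$ in any fixed order. The proofs use only three facts about the index sets: (G1)--(G3), that an antidiagonal meets each row and column at most once, and the Fourier diagonalization in Lemma~\ref{lem:spec}. All three hold in dimension $D$. So the same proofs apply, with $n^D$ as the number of samples.
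\end{proof}

\section{Proof of Lemma~\ref{lem:mart}}\label{sec:mart}
We follow the elimination on a finite family of inputs at once, and stop when any of them deviates too much. Until then, every step is controlled by quantities from the same family.

\subsection{The stopping time}
Let $\mGam=\sum_{k\ge0}(k+1)^{-2}\mN^k$. The following inequalities hold entrywise:
\begin{equation}\label{eq:Gamma}
\mGam\ge\mI,\qquad\mGam\ge\mN/4,\qquad\sum_\beta\Gamma_{\alpha\beta}\le2,\qquad\mGam^2\le7\mGam .
\end{equation}
The first three are immediate. The last follows from
\[
\sum_{k+l=m}\frac1{(k+1)^2(l+1)^2}=\frac1{(m+2)^2}\sum_{k+l=m}\Big(\frac1{k+1}+\frac1{l+1}\Big)^2\le\frac{4\pi^2/6}{(m+2)^2}.
\]
Let $\cF$ be the deterministic family consisting of $\mF^\star$ and the $\mF^{j,\vb}$ with $j\in[n]$ and $\vb\in\cB_j$. It has at most $3n^3$ members. Give each member a profile $g$: take $g\equiv1$ for $\mF^\star$, and $g(\alpha)=\sqrt{\Gamma_{\alpha,\alpha(j)}}$ for $\mF^{j,\vb}$. By Lemma~\ref{lem:kernel} and \eqref{eq:Gamma}, each $\mF\in\cF$ and its profile satisfy
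\begin{equation}\label{eq:profile}
\|\mF\|_\alpha\le2Ag(\alpha),\qquad\sum_\beta\Gamma_{\alpha\beta}\,g(\beta)^2\le7g(\alpha)^2 .
\end{equation}

We freeze each column just before it is corrected. That is, we define
\[
\big(\cU_t(\mF)\big)_i=\big(\cC_{\min\{t,i\}}(\mF)\big)_i .
\]
Then $\cU_0(\mF)=\mF$. By \eqref{eq:Cstep},
\begin{equation}\label{eq:Ustep}
\cU_{t+1}(\mF)-\cU_t(\mF)\ \text{ equals }\ \cU_t(\mF^{t,\vxi_t(\mF)})\ \text{ with its columns $i\le t$ set to zero.}
\end{equation}
Put $\varepsilon=1/(2\lambda)$. Call a time $t$ \emph{good} if $\cY_t$ is defined and, for all $\mF\in\cF$ and all $\alpha$,
\begin{equation}\label{eq:good}
\|\cU_t(\mF)-\mF\|_\alpha\le\varepsilon g(\alpha),\qquad|\cY_t(\mF)|_\alpha\le\varepsilon g(\alpha).
\end{equation}
Time $0$ is good. At a good time, \eqref{eq:profile} gives
\begin{equation}\label{eq:Ubound}
\|\cU_t(\mF)\|_\alpha\le3Ag(\alpha).
\end{equation}
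Let $T\ge1$ be the first time that is not good, or $T=n$ if there is no earlier one. It suffices to show that $T$ is good with probability at least $1-\delta$, because in that case $T=n$.

\subsection{One step from a good time}
Let $t<n$ be good, and let $\beta=\alpha(t)$. On $\C^s$ define the norm
\[
\|\vz\|_{\cB_t}=\min\Big\{\sum_{\vb\in\cB_t}|\gamma_{\vb}|:\ \vz=\sum_{\vb\in\cB_t}\gamma_{\vb}\vb\Big\}.
\]
Since $\vz=\E[\vb_t(\vb_t^*\mSig_t^{-1}\vz)]$ and $\E|\vb_t^*\mSig_t^{-1}\vz|^2=\vz^*\mSig_t^{-1}\vz\le\nu\|\vz\|_2^2$, we have
\begin{equation}\label{eq:atomic}
\|\vz\|_{\cB_t}\le\sqrt\nu\,\|\vz\|_2 .
\end{equation}

For $\vb\in\cB_t$, the matrix $\mF^{t,\vb}$ belongs to $\cF$. So \eqref{eq:good} and \eqref{eq:Ubound} apply to it, with $g(\alpha)=\sqrt{\Gamma_{\alpha\beta}}$. Also $|\vb\ve_t^\T|_\alpha=\one\{\alpha=\beta\}\le\sqrt{\Gamma_{\alpha\beta}}$. By linearity in $\vz$, it follows that
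\begin{equation}\label{eq:response}
\max\big\{\|\cU_t(\mF^{t,\vz})\|_\alpha,\ |\cG_t(\vz)|_\alpha\big\}\le3A\sqrt{\Gamma_{\alpha\beta}}\,\|\vz\|_{\cB_t}\qquad\text{for all }\vz\in\C^s.
\end{equation}

Now $\mH_t\vz$ is column $t$ of $\cU_t(\mF^{t,\vz})$. By \eqref{eq:response} with $\alpha=\beta$, and by \eqref{eq:atomic} and \eqref{eq:small},
\[
\|\mH_t\vz\|_{\cB_t}\le3\sqrt2\,A\rho\sqrt\nu\,\|\vz\|_{\cB_t}\le\tfrac12\|\vz\|_{\cB_t}.
\]
Hence the pivot is invertible, and its inverse has norm at most $2$ with respect to $\|\cdot\|_{\cB_t}$. In particular $\cY_{t+1}$ is defined, so the construction always runs up to time $T$.

Fix $\mF\in\cF$ and write $\vu_t=(\cC_t(\mF))_t=(\cU_t(\mF))_t$. From \eqref{eq:step} and \eqref{eq:atomic},
\[
\|\vxi_t(\mF)\|_{\cB_t}\le2\big(|\vb_t^*\mSig_t^{-1}\vu_t|+\sqrt\nu\,\|\vu_t\|_2\big).
\]
Let $\E_t$ denote expectation given $\vb_0,\dots,\vb_{t-1}$. Then
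\begin{equation}\label{eq:xi}
\E_t\,\vxi_t(\mF)=\bm0,\qquad\|\vxi_t(\mF)\|_{\cB_t}\le4\nu\|\vu_t\|_2,\qquad\E_t\|\vxi_t(\mF)\|_{\cB_t}^2\le16\nu\|\vu_t\|_2^2 .
\end{equation}

\subsection{Concentration}
Fix $\mF\in\cF$ and $\alpha$. The left sides of \eqref{eq:good} are maxima of the Euclidean norms of at most $3n$ vectors. These are:
\begin{itemize}
\item the columns $i\in I_\alpha$ of $\rho^{-1}(\cU_t(\mF)-\mF)$;
\item the concatenation of the columns $i\in I_\alpha$ of $\rho^{-1/2}(\cU_t(\mF)-\mF)$;
\item the $n$ Fourier sums that define $|\cY_t(\mF)|_\alpha$.
\end{itemize}
Take one of these vectors and stop it at time $T$. It starts at zero. By \eqref{eq:step} and \eqref{eq:Ustep}, its increment $\vd_t$ at a step $t<T$ is the image of $\vxi_t(\mF)$ under a linear map determined by $\vb_0,\dots,\vb_{t-1}$. So it is a martingale. Setting columns to zero does not increase $\|\cdot\|_\alpha$, and therefore \eqref{eq:response} gives
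\[
\|\vd_t\|_2\le3A\sqrt{\Gamma_{\alpha,\alpha(t)}}\,\|\vxi_t(\mF)\|_{\cB_t}.
\]
By \eqref{eq:Ubound}, $\|\vu_t\|_2\le3A\rho\,g(\alpha(t))$. Together with \eqref{eq:xi} and \eqref{eq:profile}, this yields
\begin{equation}\label{eq:jump}
\|\vd_t\|_2\le36\sqrt7\,A^2\nu\rho\,g(\alpha)\le100A^2\nu\rho\,g(\alpha).
\end{equation}

For the variance we use the freezing. For every $t<T$, the vector $\vu_t$ is column $t$ of the single matrix $\cU_{T-1}(\mF)$, and time $T-1$ is good. Hence \eqref{eq:Ubound} gives $\sum_{t\in I_\beta,\,t<T}\|\vu_t\|_2^2\le9A^2\rho\,g(\beta)^2$. Using \eqref{eq:xi} and \eqref{eq:profile} again,
\begin{equation}\label{eq:var}
\sum_{t<T}\E_t\|\vd_t\|_2^2\le144A^2\nu\sum_\beta\Gamma_{\alpha\beta}\cdot9A^2\rho\,g(\beta)^2\le10^4A^4\nu\rho\,g(\alpha)^2 .
\end{equation}

If $g(\alpha)=0$, the martingale vanishes. Otherwise Lemma~\ref{lem:pinelis}, \eqref{eq:jump} and \eqref{eq:var} show that its norm at time $T$ exceeds $\varepsilon g(\alpha)$ with probability at most $2\exp(-c_1/(\nu\rho))$, where $c_1=\varepsilon^2/(3\cdot10^4A^4)$. There are at most $3n^3\cdot n\cdot3n$ such martingales. If $c_0\le c_1/10$, then \eqref{eq:small} gives
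\[
\Pb(T\text{ is not good})\le18n^5e^{-c_1/(\nu\rho)}\le18n^5(\delta/n)^{10}\le\delta.
\]
This proves Lemma~\ref{lem:mart}.\qed

\section{Proofs of Lemmas~\ref{lem:spec} and~\ref{lem:kernel}}\label{sec:geom}
\subsection{Proof of Lemma~\ref{lem:spec}}
Let $\mY^\alpha$ be $\mY$ with the columns outside $I_\alpha$ set to zero. Consider the block matrix $(\mY^\alpha_{(a+c)\bmod n})_{a,c\in[n]}$. It maps the Fourier vector $\vv_k=n^{-1/2}(e^{2\pi\ii kc/n})_c$ to
\[
\overline{\vv_k}\otimes\sum_{i\in I_\alpha}e^{2\pi\ii ki/n}\mY_i .
\]
These images are mutually orthogonal, so the matrix has norm $|\mY|_\alpha$. Apart from zero rows, $\cL(\mY^\alpha)$ is a submatrix of it. Hence $\|\cL(\mY^\alpha)\|\le|\mY|_\alpha$.

By (G1), $\cL(\mY^\alpha)$ is supported on $R_\alpha\times C_\alpha$. For unit vectors $\vu\in\C^{sn_1}$ and $\vv\in\C^{n_2}$, Cauchy--Schwarz and (G2) give
\[
|\vu^*\cL(\mY)\vv|\le\sum_\alpha|\mY|_\alpha\,\|\vu_{R_\alpha}\|_2\|\vv_{C_\alpha}\|_2\le\lambda\max_\alpha|\mY|_\alpha ,
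\]
where $\vu_{R_\alpha}$ and $\vv_{C_\alpha}$ denote restrictions to the indicated block rows and columns.\qed

\subsection{Proof of Lemma~\ref{lem:kernel}}
By (G3), an antidiagonal $i\in I_\alpha$ has at most $\lambda\ell_\alpha$ positions. So for every $\mZ$, Cauchy--Schwarz gives
\begin{equation}\label{eq:CS}
\sum_{i\in I_\alpha}\|\cS(\mZ)_i\|_2^2\le\frac\lambda{\ell_\alpha}\sum_{a\in\bar R_\alpha,\,c\in\bar C_\alpha}\|\vz_{a,c}\|_2^2 .
\end{equation}

\paragraph{The bound for $\mF^\star$.}
The $(a,c)$ block of $\mU\mV^*$ is $(\ve_a^\T\mP\otimes\mI_s)\mU\mV^*\mQ\ve_c$. Its norm is at most $\sqrt{\mP_{aa}\mQ_{cc}}\le\rho$. Hence $\|\mF^\star_i\|_2\le\lambda\rho$ for all $i$. Each column of $\mU\mV^*$ has squared norm at most $\rho$, so \eqref{eq:CS} gives $\sum_{i\in I_\alpha}\|\mF_i^\star\|_2^2\le\lambda^2\rho$. Thus $\|\mF^\star\|_\alpha\le\lambda\le A$.

\paragraph{The matrix $\mN$.}
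Put
\begin{gather*}
p_{a\beta}^2=\sum_{a'\in R_\beta}|\mP_{aa'}|^2,\qquad q_{c\beta}^2=\sum_{c'\in C_\beta}|\mQ_{c'c}|^2,\\
\pi_{a\beta}=\rho^{-1}p_{a\beta}^2+\one\{a\in R_\beta\},\qquad\pi'_{c\beta}=\rho^{-1}q_{c\beta}^2+\one\{c\in C_\beta\}.
\end{gather*}
Since $\sum_{a'}|\mP_{aa'}|^2=\mP_{aa}\le\rho$, property (G2) gives $\sum_\beta\pi_{a\beta}\le2\lambda$. Likewise $\sum_\beta\pi'_{c\beta}\le2\lambda$. By (G3), the matrix
\[
N_{\alpha\beta}=\frac1{A\ell_\alpha}\Big(\sum_{a\in\bar R_\alpha}\pi_{a\beta}+\sum_{c\in\bar C_\alpha}\pi'_{c\beta}\Big)
\]
has row sums at most $4\lambda^2/A=1$.

\paragraph{The bound for $\mF^{j,\vz}$.}
Let $j\in I_\beta$ and $\|\vz\|_2=1$. We have $\cL(\vz\ve_j^\T)=\mJ\otimes\vz$, where $\mJ$ is a $0/1$ matrix supported on $R_\beta\times C_\beta$ with at most one $1$ in each row and column. Hence
\[
\mF^{j,\vz}=-\cS(\mT\otimes\vz),\qquad\mT=\mP\mJ+\mJ\mQ-\mP\mJ\mQ .
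\]
All entries of $\mP$ and $\mQ$ have modulus at most $\rho$, and $\|\mJ\|\le1$. Therefore
\[
|\mT_{ac}|\le\rho\,\one\{c\in C_\beta\}+\rho\,\one\{a\in R_\beta\}+p_{a\beta}q_{c\beta}\le\rho(\pi_{a\beta}+\pi'_{c\beta}).
\]
An antidiagonal meets each row and column at most once. So for $i\in I_\alpha$,
\[
\|\mF^{j,\vz}_i\|_2\le A\rho N_{\alpha\beta}\le A\rho\sqrt{N_{\alpha\beta}}.
\]
Next write $\mT=\mP\mJ+(\mI-\mP)\mJ\mQ$. Row $a$ of the first term has norm at most $p_{a\beta}$, and column $c$ of the second has norm at most $q_{c\beta}$. By \eqref{eq:CS},
\[
\sum_{i\in I_\alpha}\|\mF^{j,\vz}_i\|_2^2\le\frac{2\lambda}{\ell_\alpha}\Big(\sum_{a\in\bar R_\alpha}p_{a\beta}^2+\sum_{c\in\bar C_\alpha}q_{c\beta}^2\Big)\le2\lambda A\rho N_{\alpha\beta}\le A^2\rho N_{\alpha\beta}.
\]
The last two displays give the claim.\qed

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}
Both parts use the inequality $1-1/\nu\ge4^{-1/\nu}$, valid for $\nu\ge2$.

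\subsection{Proof of part (a)}
This is a coupon collector argument of the kind used in \cite{CRT,CT}. The eigenvalues of $\mE_L^*\mE_L$ are $r$ times the sizes of the residue classes modulo $r$ in $[n_1]$. They are at least $r\lfloor n_1/r\rfloor\ge n_1/2$. The same holds for $\mE_R$, so $\mu_1=2$ is admissible.

Draw $\Xn$ at random, with columns $\sum_{l\in[s]}\gamma_{l,\,j\bmod r}\vw_l$ and independent complex Gaussian coefficients $\gamma_{l,m}$. This matrix is $r$-periodic, so almost surely it has the form \eqref{eq:target} with the given locations. Call a pair $(l,m)$ \emph{missed} if $\vb_j\ne\vw_l$ for all $j\equiv m\pmod r$. Given $\mB$, the coefficient of a missed pair is independent of $\vy$. So if some pair is missed, any estimator is wrong almost surely.

Let $Z$ be the number of missed pairs. Then
\[
\E Z\ge sr(1-1/\nu)^{\lceil n/r\rceil}\ge sr\,4^{-2n/(\nu r)}>sr\,e^{-3n/(\nu r)}\ge2\delta .
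\]
Pairs with different $m$ are missed independently. Distinct pairs with the same $m$ are negatively correlated, since $1-2/\nu\le(1-1/\nu)^2$. Hence $\E Z^2\le\E Z+(\E Z)^2$, and
\[
\Pb(Z>0)\ge\frac{\E Z}{1+\E Z}>\frac{2\delta}{1+2\delta}\ge\delta.
\]
The failure probability exceeds $\delta$ on average over $\Xn$, and hence for some fixed $\Xn$.\qed

\subsection{Proof of part (b)}
Clustered exponentials can imitate a polynomial that is concentrated on its first few samples. If those samples are missed, removing the peak lowers the nuclear norm. In this proof $\cH$ is also applied to scalar sequences.

\paragraph{A peaked polynomial.}
Put $q=r/\kappa$, $N=n/q$, $m=\lceil\kappa/3\rceil$ and $L_0=4N/m^2$. Since $n\ge2\kappa r$, we have $8\le L_0\le36n/(\kappa r)$. With $T_m$ the Chebyshev polynomial, let
\[
\phi(t)=\frac{1-T_m(1-2t)}{2m^2t},\qquad\text{so that}\qquad\phi(\sin^2\theta)=\frac{\sin^2m\theta}{m^2\sin^2\theta}.
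\]
This is a polynomial of degree $m-1$ with $\phi(0)=1$, and $0\le\phi(t)\le\min\{1,1/(m^2t)\}$ on $(0,1]$. Markov's inequality for polynomials gives $|\phi'|\le2m^2$ on $[0,1]$. Since $(t\phi)'=T_m'(1-2t)/m^2$, we also have $|t\phi'(t)|\le2$ there. Hence $p(u)=\phi(u/(4N))^3$ has degree less than $\kappa$, and
\begin{equation}\label{eq:p}
p\ge\tfrac18\ \text{ on }[0,L_0/4],\qquad|p(u)|+|up'(u)|\le7(L_0/u)^2\ \text{ on }(0,4N].
\end{equation}
Define $\vx\in\C^n$ by $\vx[j]=\one\{q\mid j\}\,p(j/q)$.

Let $J_0=\lfloor L_0/8\rfloor\ge L_0/16$, and note that $qJ_0\le n/2$. Let $\mS$ have entries $\one\{q\mid a+c\}/J_0$ for $a,c<qJ_0$, and zeros elsewhere. Its row and column sums are at most $1$, so $\|\mS\|\le1$. By \eqref{eq:p},
\begin{equation}\label{eq:big}
\|\cH(\vx)\|_*\ge\langle\mS,\cH(\vx)\rangle\ge qJ_0/8\ge qL_0/128 .
\end{equation}

\paragraph{A cheaper sequence.}
Let $\psi$ be the tent function supported on $[1/2,2]$ with peak $\psi(1)=1$. Fix an integer $L\ge L_0$. For each $J\in\{L,2L,4L,\dots\}$ with $J<2N$, put $f_J(u)=\psi(u/J)p(u)$. Then $\sum_Jf_J=p$ on $[L,N)$. Let
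\[
\vx^J[j]=\one\{q\mid j\}\,f_J(j/q),\qquad\vx'=\sum_J\vx^J.
\]
Thus $\vx'$ differs from $\vx$ only at indices $j=qu$ with $u<L$.

By \eqref{eq:p}, $|f_J|+J|f_J'|\lesssim(L_0/J)^2$ almost everywhere. Cauchy--Schwarz and Plancherel's theorem then bound the Fourier transform on the real line:
\[
\|\widehat{f_J}\|_{L^1}\lesssim\|f_J\|_{L^2}^{1/2}\|f_J'\|_{L^2}^{1/2}\lesssim(L_0/J)^2 .
\]
By Fourier inversion,
\[
\vx^J[j]=\frac1q\sum_{l\in[q]}\int\widehat{f_J}(\theta)\,e^{2\pi\ii j(\theta+l)/q}\,d\theta .
\]
The matrix $\cH(\vx^J)$ vanishes outside the corner $a,c<2qJ$. On that corner, each exponential gives a rank one matrix of nuclear norm at most $2qJ$. Therefore
\[
\|\cH(\vx')\|_*\lesssim\sum_JqJ(L_0/J)^2\lesssim qL_0^2/L .
\]
Take $L=\lceil C_1L_0\rceil$ with $C_1$ a large constant. By \eqref{eq:big}, $\|\cH(\vx')\|_*<\|\cH(\vx)\|_*$.

\paragraph{Passing to point sources.}
For $0<\eta<1/r$, consider the $r$ distinct locations $l/q+l'\eta$ with $l\in[q]$ and $l'\in[\kappa]$. Their atoms span the sequences that are combinations of the $\kappa$ exponentials $e^{-2\pi\ii l'\eta j}$ on each residue class modulo $q$. So $\mP$ and $\mQ$ split over the residue classes, each of which has at least $n/(4q)$ points. Lemma~\ref{lem:nik} bounds their diagonal entries by $C\kappa^2q/n=C\kappa r/n$, as required.

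The span contains the sequence
\[
\one\{q\mid j\}\;p\Big(\frac{1-e^{-2\pi\ii\eta j}}{2\pi\ii\eta q}\Big),
\]
which tends to $\vx$ as $\eta\to0$. Fix a small $\eta$, and perturb this sequence within the span so that all $r$ amplitudes are nonzero. We obtain $\widetilde\vx$ with $\|\cH(\widetilde\vx+\vx'-\vx)\|_*<\|\cH(\widetilde\vx)\|_*$.

Put $\Xn=\vw_0\widetilde\vx^\T$ and $\mX'=\vw_0(\widetilde\vx+\vx'-\vx)^\T$. Then $\|\cH(\mX')\|_*<\|\cH(\Xn)\|_*$. Moreover $\mX'$ is feasible whenever $\vb_j\ne\vw_0$ at all indices $j=qu$ with $u<L$. This has probability at least $4^{-L/\nu}\ge\exp(-Cn/(\kappa\nu r))$.\qed

\section{Auxiliary Results}\label{sec:aux}
The first lemma is the Bernstein form of the inequality of Pinelis \cite[Theorem~3.4]{Pinelis}.

\begin{lemma}\label{lem:pinelis}
Let $(\vd_t)$ be a finite martingale difference sequence in a Hilbert space, and let $\E_t$ denote expectation given the past of $\vd_t$. Suppose that $\|\vd_t\|\le B$ for all $t$ and $\sum_t\E_t\|\vd_t\|^2\le\sigma^2$, almost surely. Then for $x>0$,
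\[
\Pb\Big(\Big\|\sum_t\vd_t\Big\|\ge x\Big)\le2\exp\Big(-\frac{x^2}{2\sigma^2+2Bx/3}\Big).
\]
\end{lemma}

The second is a standard use of extreme points of moment sets.

\begin{lemma}\label{lem:atoms}
It suffices to prove Theorems~\ref{thm:main} and~\ref{thm:high} when each $\vb_j$ takes at most $s^2+1$ values, each of them zero or a unit vector.
\end{lemma}
\begin{proof}
Normalizing the nonzero $\vb_j$ changes neither the feasible set nor $\mSig_j$. So let $\vb_j$ take values in the compact set $\Omega=\{\vb:\|\vb\|_2\in\{0,1\}\}$. The probability measures on $\Omega$ with second moment $\mSig_j$ form a convex set, which is weakly compact and metrizable.

Suppose that such a measure $F$ gives positive mass to $s^2+2$ disjoint Borel sets $\Omega_k$. The vectors $\int_{\Omega_k}(1,\vb\vb^*)\,dF$ lie in a real space of dimension $s^2+1$. So they satisfy a nontrivial linear relation with real coefficients $|t_k|\le1$. Then $F$ is the midpoint of the two distinct measures $(1\pm\sum_kt_k\one_{\Omega_k})\,dF$ in the same set. Hence every extreme point is supported on at most $s^2+1$ points.

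By Choquet's theorem \cite{Phelps}, the law of each $\vb_j$ is a mixture of extreme points. The failure event is semialgebraic, and hence Borel. By Fubini's theorem, its probability is an average of failure probabilities for independent vectors of the stated kind with the same $\mSig_j$.
\end{proof}

The last lemma is a discrete form of the Nikolskii inequality for exponential sums \cite{Erdelyi,EMM}. Multiplying rotated copies of one extremal polynomial is a classical device, which we know from work of Hal\'asz on Tur\'an's method. We include the short proof.

\begin{lemma}\label{lem:nik}
Let $f(a)=\sum_{k=1}^r\gamma_kz_k^a$ with $|z_k|=1$. For all $N\ge1$ and $a\in[N]$,
\[
|f(a)|^2\le\frac{Cr^2}N\sum_{a'\in[N]}|f(a')|^2 .
\]
Equivalently, the orthogonal projection onto the span of the vectors $(z_k^a)_{a\in[N]}$ has diagonal entries at most $Cr^2/N$.
\end{lemma}
\begin{proof}
The claim is trivial if $N\le4r^2$. Otherwise let $m=\lfloor(N-1)/(2r)\rfloor$, so that $m\ge2r$ and $m\ge N/(4r)$. After reversing the interval if necessary, we may assume $a+rm\le N-1$.

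Let $\varphi(\theta)=|(m+1)^{-1}\sum_{j=0}^me^{\ii j\theta}|^2$. On $[-\pi,\pi]$ we have $1-\varphi\gtrsim\min\{1,m^2\theta^2\}$ and $\varphi\lesssim(m\theta)^{-2}$. Hence $-\int_{-\pi}^\pi\log(1-\varphi)\,d\theta\lesssim1/m$.

The Fej\'er--Riesz theorem gives a polynomial $\chi$ of degree at most $m$, with no zeros in the open unit disc, such that $|\chi(e^{\ii\theta})|^2=1-\varphi(\theta)$. Then $\chi(1)=0$ and $|\chi|\le1$ on the circle. By Jensen's formula, $|\chi(0)|^2\ge e^{-C/m}$. The polynomial
\[
\prod_{k=1}^r\frac{\chi(z/z_k)}{\chi(0)}=1+\sum_{j=1}^{rm}\omega_jz^j
\]
vanishes at every $z_k$, so $f(a)=-\sum_j\omega_jf(a+j)$. By Parseval's identity,
\[
\sum_j|\omega_j|^2\le e^{Cr/m}-1\lesssim r/m\lesssim r^2/N.
\]
Cauchy--Schwarz completes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}
When $\delta\le1/(\nu r)$, the worst-case sample complexity of Vectorized Hankel Lift is of order $\mu\nu r\log(1/\delta)$. For the usual ensembles this is linear in $r$ for separated sources, and quadratic in $r$ for arbitrary ones. For separated sources and $\nu=s$, the order $sr\log(sr/\delta)$ is optimal for every $\delta\le1/2$ and among all methods.

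Some questions remain. When $\delta$ is fixed and $\mu$ grows, our upper and lower bounds differ by a factor $\log(\mu\nu r)$. The quadratic lower bound concerns the program \eqref{eq:vhl} only, and does not exclude other methods. We have not optimized constants, and we have not treated noise.

\end{document}
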